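\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\f}{{\mathrm f}}
\newcommand{\bs}{\backslash}
\newcommand{\AI}{{\mathcal{AI}}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
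\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the explicit refinement of B\"ocherer's conjecture for squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dickson, Pitale, Saha and Schmidt turned the refined Gan--Gross--Prasad identity for Bessel periods into an exact formula for class group sums of Fourier coefficients of Siegel cusp forms of degree 2 and squarefree level. We give a short proof of their theorem, oldforms included. Away from the level, one Fourier transform reduces the local integral to $\PGL(2)$, whether the prime is split, inert or ramified. At primes dividing the level, the integral is found by counting Lagrangian planes over the residue field. The proof also applies to even levels.
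\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{B\"ocherer's conjecture}

Consider a Siegel cusp form $f(Z)=\sum_S a(f,S)e^{2\pi i\tr(SZ)}$ of degree 2 and weight $k$ for $\Gamma_0(N)$. Let $K$ be an imaginary quadratic field with discriminant $d$, class group $\Cl_K$, quadratic character $\chi_d$, and $w(K)$ roots of unity. Ideal classes of $K$ correspond to $\SL(2,\Z)$-classes of positive definite half-integral matrices of discriminant $d$. So each character $\Lambda$ of $\Cl_K$ gives a sum
\[
 R(f,K,\Lambda)=\sum_{c\in\Cl_K}a(f,c)\Lambda^{-1}(c).
\]
For eigenforms of full level, B\"ocherer \cite{B} predicted that $|R(f,K,1)|^2$ is proportional, as $K$ varies, to $w(K)^2|d|^{k-1}$ times the central value of the spinor $L$-function twisted by $\chi_d$.

Dickson, Pitale, Saha and Schmidt \cite[Theorem 3.10]{DPSS} found the exact formula, for all $\Lambda$ and odd squarefree $N$. They deduced it from an adelic identity proposed by Liu by evaluating the local integrals in that identity. Our purpose is to give a simpler proof of their theorem, which is restated as Theorem \ref{t:main} below. No result of \cite{DPSS} is used.

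\subsection{Bessel periods and the refined Gan--Gross--Prasad identity}\label{s:ggp}

Let $G=\GSp(4)$; the matrices $n(X)$ and $m(A,\lambda)$ are defined in \S\ref{s:not}. Let $S$ be the matrix of the principal form of discriminant $d$, and put
\[
 T=\{t\in\GL(2):t^\top St=\det(t)S\},
\]
so that $T(\Q)\simeq K^\times$. We embed $\GL(2)$, and with it $T$, in $G$ by $A\mapsto m(A,\det A)$. Let $\psi$ be the character of $\Q\bs\A$ with $\psi_\infty(x)=e^{2\pi ix}$. For a cusp form $\phi$ in an irreducible representation $\pi$ of $G(\A)$ with trivial central character, set
\[
 B(\phi,\Lambda)=\int_{\A^\times T(\Q)\bs T(\A)}\int_{\Sym(\Q)\bs\Sym(\A)}\phi(n(X)t)\,\psi(-\tr SX)\Lambda^{-1}(t)\,dX\,dt .
\]
Here, and in the Petersson norm $\langle\phi,\phi\rangle$, the measures are Tamagawa measures.

Locally, $dX$ is the product of the standard measures on the three entries of $X$. The measure $dt_v$ gives volume 1 to $\R^\times\bs T(\R)$, respectively to the image of $T(\Q_p)\cap\GL(2,\Z_p)$ in $\Q_p^\times\bs T(\Q_p)$. Write $dt=C_T\prod_v dt_v$. For $\phi=\otimes\phi_v$ put $\Phi_v(g)=\langle\pi_v(g)\phi_v,\phi_v\rangle/\langle\phi_v,\phi_v\rangle$ and
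\begin{gather}
 J_0(\phi_v)=\int_{\Q_v^\times\bs T(\Q_v)}\int_{\Sym(\Q_v)}\Phi_v(n(X)t)\,\psi_v(-\tr SX)\Lambda_v^{-1}(t)\,dX\,dt_v,\label{e:J0}\\
 J(\phi_v)=\cN_vJ_0(\phi_v),\qquad
 \cN_v=\frac{L(1,\pi_v,\Ad)L(1,\chi_{d,v})}{\zeta_v(2)\zeta_v(4)L(1/2,\pi_v\times\AI(\Lambda_v^{-1}))},\label{e:J}
\end{gather}
where $\AI$ is automorphic induction. At a prime $p$, the inner integral means the limit of the integrals over $p^{-m}\Sym(\Z_p)$.

\begin{theorem}[Furusawa--Morimoto {\cite[Theorem 1.2]{FM2}}]\label{t:ggp}
If $\pi$ is tempered, then
\begin{equation}\label{e:ggp}
 \frac{|B(\phi,\Lambda)|^2}{\langle\phi,\phi\rangle}
 =\frac{C_T}{S_\pi}\,\frac{\zeta_\Q(2)\zeta_\Q(4)L(1/2,\pi\times\AI(\Lambda^{-1}))}{L(1,\pi,\Ad)L(1,\chi_d)}\prod_vJ(\phi_v).
\end{equation}
Here $S_\pi=2$ if the transfer of $\pi$ to $\GL(4)$ is cuspidal, and $S_\pi=4$ if it is a sum of two cuspidal representations of $\GL(2)$.
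\end{theorem}

Non-CAP cusp forms of weight $k>2$ generate tempered representations \cite[Proposition 8.1]{FM2}, so \eqref{e:ggp} applies to them. The identity was conjectured by Liu \cite{Liu}. It is also the starting point of \cite{DPSS}, where it is either assumed or quoted from \cite{Liu,FM1} in the cases then known. We take from \cite{FM2} only the temperedness and \eqref{e:ggp}, with the local integrals unevaluated.

\subsection{Evaluating the local integrals}

Four separate methods are used in \cite{DPSS}. For $p\nmid Nd$, the value is quoted from Liu's unramified computation. For $p\mid d$, the domain of integration is cut up along the Cartan decomposition, and Macdonald's formula for $\GSp(4)$ is substituted into the result. For $p\mid N$, another decomposition is followed by calculations with $8\times8$ matrices for the Iwahori--Hecke algebra. At infinity, the case $S=1$ is integrated directly and then transported by means of uniqueness of Bessel models and an explicit Bessel function. Later work such as \cite{FM1,HY} quotes these non-archimedean results, and we know of no shorter derivation of them in the literature.

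We replace these methods by three arguments.
\begin{enumerate}
\item For $p\nmid N$, the spherical vector is a vector-valued function on $\Sym(\Q_p)$. The Hecke relation for $\GL(2)$ writes it as a series of characteristic functions of lattices. Its Fourier transform at $S$ is then a sum over the primitive ideals of $K_p$, and Plancherel's theorem gives $J_0$ already factored into $L$-values.

\item For $p\mid N$, averaging over the forms congruent to $S$ leaves a sum over $\Sym(\F_p)$. After conjugation by the Atkin--Lehner element, this sum lives in the finite group $G(\F_p)$, where one $4\times4$ incidence matrix controls it.

\item At infinity, Siegel's gamma integral exhibits the matrix coefficient as a Fourier transform, and we invert it.
\end{enumerate}

These arguments have antecedents. The closest to (1) is the work of Hsieh and Yamana \cite{HY}, who factor the Bessel integral of a principal series into two explicit Bessel functionals in order to treat ordinary vectors. Such functionals were studied in \cite{BFF}, the Whittaker analogue of the factorization is in \cite{LM}, and the reading of the unipotent integral as a Fourier transform is in \cite{Liu,Qiu}. Summing over sublattices is a classical device for Ramanujan sums and Siegel series (cf.\ \cite{Ki}); using it with vector coefficients is what shortens the calculation here.

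In (2), the three-term formula \eqref{e:three} is equivalent, for odd $p$, to one in \cite[\S2.5]{DPSS}, and our use of self-adjointness for type IIIa adapts an argument in \cite[\S2.4]{DPSS}. That the finite Hecke algebra governs non-split Bessel models is known from \cite{Gr,CS}. Argument (3) is close in spirit to the computation in \cite{HY} by confluent hypergeometric functions, which also covers $k=2$. We claim no novelty for (3), nor for the global bookkeeping, which follows \cite{Fu,DPSS}.

\subsection{The formula in classical language}

Let $N$ be squarefree and factor it as $N=N_0N_1N_2N_3N_4$. A non-CAP newform $g$ of level $N_0$ gives a form $\delta_{N_1,N_2,N_3,N_4}(g)$ of level $N$, equal to $g$ if $N_0=N$. The definitions are recalled in \S\ref{s:forms}.

\begin{theorem}\label{t:main}
Let $k>2$, let $g\in S_k(\Gamma_0(N_0))$ be a non-CAP newform with automorphic representation $\pi$, and put $f=\delta_{N_1,N_2,N_3,N_4}(g)$. Suppose that every prime dividing $N$ is inert in $K$. Then, for every character $\Lambda$ of $\Cl_K$,
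\begin{align*}
 \frac{|R(f,K,\Lambda)|^2}{\langle f,f\rangle}
 &=2^{2k-s}\,w(K)^2|d|^{k-1}\,\frac{L(1/2,\pi\times\AI(\Lambda^{-1}))}{L(1,\pi,\Ad)}\prod_{p\mid N}J_p\\
 &=\frac{2^{4k-s}\pi^{2k+1}}{(2k-2)!}\,w(K)^2|d|^{k-1}\,\frac{L_\f(1/2,\pi\times\AI(\Lambda^{-1}))}{L_\f(1,\pi,\Ad)}\prod_{p\mid N}J_p .
\end{align*}
The exponent $s$ is $5$ for weak Yoshida lifts and $4$ for all other forms, and
\[
 J_p=\begin{cases}
 p^{-1}(1-p^{-4})L(1,\pi_p,\Std)&\text{if }p\mid N_1N_3,\\
 (1-p^{-4})L(1,\pi_p,\Std)&\text{if }p\mid N_2N_4,\\
 (1+p^{-1})(1+p^{-2})&\text{if $p\mid N_0$ and $\pi_p$ has type {\rm IIIa}},\\
 2(1+p^{-1})(1+p^{-2})&\text{if $p\mid N_0$ and $\pi_p$ has type {\rm VIb}},\\
 0&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

\begin{remark}
Theorem 3.10 of \cite{DPSS} is this statement with $N$ odd and with one of three hypotheses ensuring \eqref{e:ggp}. Those hypotheses became unnecessary through \cite{FM2}. The parity condition disappears because our local arguments never divide by 2. Given \eqref{e:ggp}, we need temperedness only at the spherical primes, where it is Weissauer's theorem \cite{We}, as in \cite{DPSS}. The separate formula of \cite{DPSS} for Saito--Kurokawa lifts is not considered here.
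\end{remark}

\subsection{Notations}\label{s:not}

We write $\Sym(R)$ for the symmetric $2\times2$ matrices over $R$, and $[a,b,c]$ for $\mat a{b/2}{b/2}c$. In $2\times2$ blocks,
\[
 w_0=\mat01{-1}0,\qquad n(X)=\mat1X01,\qquad m(A,\lambda)=\mat A00{\lambda A^{-\top}},
\]
where $A^{-\top}$ is the inverse transpose. The group $G$ is defined by $g^\top w_0g=\lambda(g)w_0$. The Siegel parabolic $P$ consists of the products $n(X)m(A,\lambda)$, and our Borel subgroup stabilizes the flag $\langle e_2\rangle\subset\langle e_1,e_2\rangle$. Local $L$-factors are those of the Langlands parameters. Global $L$-functions, including $\zeta_\Q$, are completed, while $L_\f$ omits the archimedean factor.

\section{The non-archimedean local integrals}

\subsection{Setting and standard facts}\label{s:facts}

Let $F$ be a $p$-adic field with integers $\OF$, maximal ideal $\p=\varpi\OF$, residue field $\F_q$, absolute value $\nu=|\cdot|$, and $\zeta(s)=(1-q^{-s})^{-1}$. We allow $q$ to be even. Let $\psi$ have conductor $\OF$. The pairing
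\[
 \psi(\tr YX)=\psi(ax+by+cz),\qquad X=\mat xyyz,\quad Y=[a,b,c],
\]
makes $\cQ=\{[a,b,c]:a,b,c\in\OF\}$ the dual lattice of $\Sym(\OF)$. We take the dual measures $dX$ and $dY$ that give these two lattices volume 1.

For $Y=[a,b,c]\in\cQ$ put $\xi_Y=\mat bc{-a}0$. The order $\OF[\xi_Y]$ has discriminant $b^2-4ac$. Call a nonsingular $Y$ \emph{fundamental} if this order is maximal. Fundamental forms are primitive, and they form an open set. Throughout this section $S$ is fundamental, $K=F[\xi_S]$, $\OF_K=\OF[\xi_S]$ and $T=K^\times$. The character $\Lambda$ of $T$ is unitary and trivial on $F^\times\OF_K^\times$. The representation $(\pi,V)$ of $G(F)$ is irreducible and unitary, with trivial central character. We define $\Phi$, $J_0$, $\cN$ and $J$ as in \S\ref{s:ggp}.

Let $P_1\subset G(\OF)$ be the preimage of $P(\F_q)$. Then $G(\OF)/P_1$ is the set of Lagrangian planes $E\subset\F_q^4$, with base point $E_0=\langle e_1,e_2\rangle$. The Borel subgroup has four orbits on it:
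\[
 \begin{array}{ccccc}
 \toprule
 \text{orbit}&C_1&C_2&C_3&C_4\\
 \midrule
 E\cap E_0&E_0&\langle e_2\rangle&\text{another line}&0\\
 \text{representative}&\langle e_1,e_2\rangle&\langle e_2,e_3\rangle&\langle e_1,e_4\rangle&\langle e_3,e_4\rangle\\
 \text{size}&1&q&q^2&q^3\\
 \bottomrule
 \end{array}
\]
In an unramified principal series $\chi_1\times\chi_2\rtimes\sigma$, restriction to $G(\OF)$ identifies the $P_1$-fixed vectors with the functions on planes that are constant on each $C_i$. Let $\phi_i$ be the characteristic function of $C_i$. Then $\phi_1+\dots+\phi_4$ is spherical, and the $\phi_i$ are orthogonal if the inducing characters are unitary.

We use the classification in \cite[\S2.2, Tables A.1, A.2, A.7, A.15]{RS}. A tempered spherical $\pi$ equals $\chi_1\times\chi_2\rtimes\sigma$ with unitary unramified characters (type I). A non-spherical $\pi$ with $V^{P_1}\ne0$ is on the following list, in which all characters are unramified.
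\begin{itemize}
\item Types IIa, Vb, Vc, VIa. These are constituents of some $\chi\St_{\GL(2)}\rtimes\sigma$, which is the quotient of $\nu^{-1/2}\chi\times\nu^{1/2}\chi\rtimes\sigma$ by $\chi1_{\GL(2)}\rtimes\sigma$.
\item Type VIb. It has no non-zero vector fixed by the Klingen congruence subgroup, the stabilizer in $G(\OF)$ of a line in $\F_q^4$.
\item Type IIIa. It is a subrepresentation of $\sigma^{-2}\times\nu\rtimes\nu^{-1/2}\sigma$, with $\sigma$ unitary and $\sigma^2\ne1$.
\end{itemize}
The dimension of $V^{P_1}$ is 2 for IIIa and 1 for the others. The Langlands parameters of IIIa and VIb are $(\sigma\oplus\sigma^{-1})\otimes\mathrm{sp}_2$, with $\sigma^2=1$ for VIb. Here $\mathrm{sp}_n$ is the irreducible $n$-dimensional representation of $\SL(2,\C)$.

\subsection{Spherical vectors}

\begin{theorem}\label{t:sph}
If $\pi$ is tempered and $\phi\ne0$ is fixed by $G(\OF)$, then $J(\phi)=1$, whether $K/F$ is split, inert or ramified.
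\end{theorem}

Put $\tau=\chi_1\sigma\times\chi_2\sigma$, a tempered representation of $\PGL(2,F)$ that we realize on a Hilbert space. Put $\mu=\sigma^{-1}$ and $\kappa=\mu\nu^{3/2}$. By induction in stages, the vectors of $\pi$ are functions with values in $\tau$ such that
\[
 \phi(n(X)m(A,\lambda)g)=\kappa(\lambda^{-1}\det A)\,\tau(A)\phi(g).
\]
Scale the spherical vector $\phi$ so that $v=\phi(1)$ has norm 1, and set
\[
 W(X)=\phi(w_0n(X)).
\]
The invariant inner product can be computed either on $G(\OF)$, with total volume 1, or on the elements $w_0n(X)$, with the measure $dX$. The two versions are proportional. The squared norm of $\phi_4$ is $q^3/(1+q+q^2+q^3)$ in the first. It is 1 in the second, as $\phi_4$ is the restriction of $\phi$ to $Pw_0n(\Sym(\OF))$. Hence
\begin{equation}\label{e:norm}
 \|W\|^2=\int\|W(X)\|^2\,dX=1+q^{-1}+q^{-2}+q^{-3}=\zeta(1)/\zeta(4).
\end{equation}
Let $\widehat W(Y)=\int W(X)\psi(-\tr YX)\,dX$ be the Fourier transform in the $L^2$ sense.

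\begin{lemma}\label{l:ft}
The function $\widehat W$ is continuous on the set of fundamental forms, and
\[
 L(1,\tau\otimes\mu)\,\widehat W(S)=\sum_x|\det x|^{1/2}\mu(\det x)\,\tau(x^\top)v,
\]
where $x\OF_K$ runs over the ideals of finite index in $\OF_K$ that are not contained in $\varpi\OF_K$. The sum converges absolutely.
\end{lemma}

\begin{proof}
For a lattice $M=A\OF^2\subset\OF^2$ put $v_M=\kappa(\det A)\tau(A)v$, a vector of norm $[\OF^2:M]^{-3/2}$. The generating series of the Hecke operators for $\GL(2)$ gives
\begin{equation}\label{e:hecke}
 \sum_{M'\subset M}v_{M'}=L(1,\tau\otimes\mu)\,v_M .
\end{equation}
This converges absolutely, since there are $O(q^j)$ sublattices of index $q^j$.

Write $w_0n(X)=n(X')m(A,1)g$ with $g\in\Sp(4,\OF)$. The last two rows of $g$ are $-(A^\top,A^\top X)$, and they span a direct summand of $\OF^4$. So $A\OF^2$ is the lattice $M_X=\{u\in\OF^2:Xu\in\OF^2\}$, and $W(X)=v_{M_X}$. By \eqref{e:hecke},
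\[
 L(1,\tau\otimes\mu)\,W=\sum_{M\subset\OF^2}\mathbf 1_{\cX_M}\,v_M,\qquad\cX_M=\{X\in\Sym(F):XM\subset\OF^2\}.
\]
The series converges uniformly, so as distributions
\begin{equation}\label{e:series}
 L(1,\tau\otimes\mu)\,\widehat W=\sum_{M\subset\OF^2}\vol(\cX_M)\,\mathbf 1_{\cX_M^\perp}\,v_M,
\end{equation}
where $\cX_M^\perp$ is the dual lattice.

Let $Y=[a,b,c]$ be fundamental. We claim that $Y\in\cX_M^\perp$ exactly when $M\not\subset\varpi\OF^2$ and $M$ is stable under $\OF[\xi_Y^\top]$, and that in this case $\vol(\cX_M)=[\OF^2:M]$. The claim is invariant under $(M,Y)\mapsto(AM,AYA^\top)$ for $A\in\GL(2,\OF)$, which conjugates $\OF[\xi_Y^\top]$ by $A$. So we may take $M=\p^i\oplus\p^j$ with $0\le i\le j$. Then
\[
 \cX_M=\{\mat xyyz:x,y\in\p^{-i},\ z\in\p^{-j}\},\qquad
 \cX_M^\perp=\{[a,b,c]:a,b\in\p^i,\ c\in\p^j\}.
\]
As $Y$ is primitive and $\xi_Y^\top=\mat b{-a}c0$, both conditions in the claim say that $i=0$ and $c\in\p^j$. The volume is then $q^j$, and the claim follows.

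Now $\OF^2$ is free of rank one over the maximal order $\OF[\xi_Y^\top]$. The contributing lattices therefore correspond to its ideals not divisible by $\varpi$. At most two of these have index $q^j$, and each gives a term of norm $q^{-j/2}$. Thus \eqref{e:series} converges uniformly on the fundamental forms. At $Y=S$ the lattices are $x^\top\OF^2$, which gives the formula.
\end{proof}

We also need Waldspurger's local integral for $\PGL(2)$ \cite{Wa}. We include the calculation to fix the measures. Put $\omega(g)=\langle\tau(g)v,v\rangle$.

\begin{lemma}\label{l:wald}
The following integral converges absolutely and has the stated value:
\[
 I:=\int_{F^\times\bs T}\omega(t)\Lambda^{-1}(t)\,dt=\frac{\zeta(2)L(1/2,\tau\times\AI(\Lambda^{-1}))}{L(1,\tau,\Ad)L(1,\chi_{K/F})}.
\]
\end{lemma}

\begin{proof}
Let $r=q^{-1}$ and $\omega_n=\omega(\diag(\varpi^n,1))$. If $\alpha^{\pm1}$ are the Satake parameters of $\tau$, then
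\[
 D(u):=(1-\alpha q^{-1/2}u)(1-\alpha^{-1}q^{-1/2}u)=1-(1+r)\omega_1u+ru^2 .
\]
In particular $D(\pm1)=(1+r)(1\mp\omega_1)$, and $\zeta(2)/L(1,\tau,\Ad)=(1+r)(1-\omega_1^2)$. The group $T/F^\times\OF_K^\times$ is cyclic of order 1, 2 or $\infty$. If $u$ is the value of $\Lambda$ on a generator, we have:
\[
 \begin{array}{lccc}
 \toprule
 K/F&L(1/2,\tau\times\AI(\Lambda^{-1}))^{-1}&L(1,\chi_{K/F})^{-1}&I\\
 \midrule
 \text{inert}&D(1)D(-1)&1+r&1\\
 \text{ramified }(u=\pm1)&D(u)&1&1+u\omega_1\\
 \text{split}&D(u)D(u^{-1})&1-r&\sum_{n\in\Z}\omega_{|n|}u^n\\
 \bottomrule
 \end{array}
\]
This settles the first two cases. In the third, the Hecke recursion $\omega_{n+1}=(1+r)\omega_1\omega_n-r\omega_{n-1}$ gives $\sum_{n\ge0}\omega_nu^n=(1-r\omega_1u)/D(u)$ for $|u|<q^{1/2}$. Hence
\[
 I=\frac{1-r\omega_1u}{D(u)}+\frac{1-r\omega_1u^{-1}}{D(u^{-1})}-1=\frac{(1-r^2)(1-\omega_1^2)}{D(u)D(u^{-1})}.\qedhere
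\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sph}]
For $t\in T$ we have $w_0tw_0^{-1}=m(\det(t)t^{-\top},\det t)$, so
\[
 \phi(w_0n(X)t)=\tau(t^{-\top})\,W\bigl(\det(t)\,t^{-1}Xt^{-\top}\bigr).
\]
The substitution on the right preserves $dX$. Plancherel's theorem therefore gives
\[
 \|W\|^2\,\Phi(n(X)t)=\int\bigl\langle\tau(t^{-\top})\widehat W(t^\top Yt/\det t),\widehat W(Y)\bigr\rangle\,\psi(\tr YX)\,dY.
\]
Integrating against $\psi(-\tr SX)$ over $\varpi^{-m}\Sym(\OF)$ produces the mean of the inner product over $Y\in S+\varpi^m\cQ$. By the continuity in Lemma \ref{l:ft}, this mean tends to $\langle\tau(t^{-\top})\widehat W(S),\widehat W(S)\rangle$.

Insert the formula for $\widehat W(S)$. Since $\omega(g^{-\top})=\omega(g)$, the term indexed by $x,y$ contains $\langle\tau(t^{-\top}x^\top)v,\tau(y^\top)v\rangle=\omega(tyx^{-1})$. Its integral against $\Lambda^{-1}(t)$ is $\Lambda^{-1}(x)\Lambda(y)I$. Everything converges absolutely, so
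\[
 J_0(\phi)=\frac{I}{\|W\|^2\,|L(1,\tau\otimes\mu)|^2}\,\Bigl|\sum_x|\det x|^{1/2}\mu(\det x)\Lambda^{-1}(x)\Bigr|^2 .
\]
Every ideal of finite index is uniquely $\varpi^nx\OF_K$ with $n\ge0$. Hence the last sum equals $L(1/2,\mu\times\AI(\Lambda^{-1}))/L(1,\mu^2)$.

The parameter of $\pi$ is the sum of those of $\mu$, $\tau$ and $\mu^{-1}$, and $\AI(\Lambda^{-1})$ is unitary and self-dual. Therefore
\begin{align*}
 L(1/2,\pi\times\AI(\Lambda^{-1}))&=L(1/2,\tau\times\AI(\Lambda^{-1}))\,|L(1/2,\mu\times\AI(\Lambda^{-1}))|^2,\\
 L(1,\pi,\Ad)&=\zeta(1)\,L(1,\tau,\Ad)\,|L(1,\tau\otimes\mu)L(1,\mu^2)|^2 .
\end{align*}
With \eqref{e:norm} and Lemma \ref{l:wald}, these identities give $J_0(\phi)=\cN^{-1}$.
\end{proof}

\subsection{Vectors fixed by the Siegel congruence subgroup}

In this subsection $K/F$ is the unramified quadratic field extension. Thus $S$ is anisotropic modulo $\p$, $T=F^\times\OF_K^\times$, and $\Lambda=1$. The local form of the operator $U(p)$ is
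\[
 U=\sum_{X\in\Sym(\OF)/\varpi\Sym(\OF)}\pi\bigl(n(X)\diag(\varpi,\varpi,1,1)\bigr)\qquad\text{on }V^{P_1}.
\]

\begin{theorem}\label{t:P1}
The local integrals of non-zero vectors $\phi\in V^{P_1}$ have the following values.\footnote{For the non-tempered types Vb and Vc, $J=0$ is to be read as $J_0=0$. These types do not occur in Theorem \ref{t:main}.}
\[
 \begin{array}{llcc}
 \toprule
 \text{type}&\phi&J_0(\phi)&J(\phi)\\
 \midrule
 \text{{\rm I}, tempered}&\phi_1,\ \phi_3&q^{-1}&q^{-1}(1-q^{-4})L(1,\pi,\Std)\\
 &\phi_2,\ \phi_4&1&(1-q^{-4})L(1,\pi,\Std)\\
 \mathrm{IIIa}&U\text{-eigenvector}&1+q^{-1}&(1+q^{-1})(1+q^{-2})\\
 \mathrm{VIb}&\text{any}&2(1+q^{-1})&2(1+q^{-1})(1+q^{-2})\\
 \mathrm{IIa,\ Vb,\ Vc,\ VIa}&\text{any}&0&0\\
 \bottomrule
 \end{array}
\]
For type {\rm IIIa}, each eigenspace of $U$ is a line.
\end{theorem}

The group $P_1$ has three orbits on Lagrangian planes, namely $C_1$, $C_2\cup C_3$ and $C_4$. Summing $\pi(g)$ over the cosets $gP_1$ in each orbit gives operators $1$, $H_1$, $H_2$ on $V^{P_1}$. They are self-adjoint, because each of the three double cosets is stable under inversion. Their sum $\Sigma=1+H_1+H_2$ maps into $V^{G(\OF)}$, so $\Sigma=0$ unless $\pi$ is spherical.

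The Atkin--Lehner element $\eta=\diag(1,1,\varpi,\varpi)w_0$ normalizes $P_1$, and $\eta^2$ is central. So $\pi(\eta)$ is a self-adjoint involution of $V^{P_1}$. The cosets in $C_4$ are $n(X)w_0P_1$, and $w_0\eta=-\diag(\varpi,\varpi,1,1)$. Therefore $U=H_2\pi(\eta)$.

\begin{proposition}
Let $\phi\in V^{P_1}$ be a unit vector and $\phi'=\pi(\eta)\phi$. Then
\begin{equation}\label{e:three}
 \begin{split}
 J_0(\phi)&=\langle(1-q^{-1}H_1+q^{-2}H_2)\phi',\phi'\rangle\\
 &=(1+q^{-1})\bigl(1+q^{-1}\langle H_2\phi',\phi'\rangle\bigr)-q^{-1}\langle\Sigma\phi',\phi'\rangle .
 \end{split}
\end{equation}
\end{proposition}

\begin{proof}
Since $T$ fixes $\phi$, we have $J_0(\phi)=\lim_m I_m(S)$, where
\[
 I_m(Y)=\int_{\varpi^{-m}\Sym(\OF)}\Phi(n(X))\psi(-\tr YX)\,dX.
\]
The Levi subgroup of $P(\OF)$ fixes $\phi$, so $I_m(Y)$ depends only on the $\GL(2,\OF)$-class of $Y$. Every $Y\in S+\varpi\cQ$ is anisotropic modulo $\p$, hence equivalent to the norm form of $\OF_K$. Averaging over these $Y$ multiplies the integrand of $I_m(S)$ by the characteristic function of $\varpi^{-1}\Sym(\OF)$. Thus $I_m(S)=I_1(S)$ for $m\ge1$. As $\eta\,n(\varpi^{-1}X)\eta^{-1}=\mat10{-X}1$, we obtain
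\[
 J_0(\phi)=\sum_{X\in\Sym(\F_q)}\bigl\langle\pi\bigl(\mat10{-X}1\bigr)\phi',\phi'\bigr\rangle\,\psi(-\varpi^{-1}\tr SX).
\]
The plane $\mat10{-X}1E_0$ meets $E_0$ in the kernel of $X$. For $X$ of rank 0, 1, 2, the inner product is therefore
\[
 1,\qquad\frac{\langle H_1\phi',\phi'\rangle}{q^2+q},\qquad\frac{\langle H_2\phi',\phi'\rangle}{q^3},
\]
respectively. The matrices of rank one are $c\,uu^\top$, with $c\in\F_q^\times$ and $u$ running over representatives of $\mathbb P^1(\F_q)$. Since $u^\top Su$ is a unit, the character sums to $-(q+1)$ over them. Its sum over all $X$ is 0, so its sum over the matrices of rank two is $q$. This proves the first equality. For the second, substitute $H_1=\Sigma-1-H_2$.
\end{proof}

The operators $H_2$, $\Sigma$, $\eta$ and $U$ are defined on the $P_1$-fixed vectors of any smooth representation, compatibly with subrepresentations and quotients.

\begin{lemma}\label{l:matrix}
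In any unramified principal series $\chi_1\times\chi_2\rtimes\sigma$, the following hold.
\begin{enumerate}
\item We have $\Sigma\phi_j=q^{j-1}\sum_i\phi_i$ and $H_2\phi_j=\sum_ih_{ij}\phi_i$, where
\[
 (h_{ij})=\begin{bmatrix}0&0&0&q^3\\0&0&q^2&q^3-q^2\\0&q&q^2-q&q^3-q^2\\1&q-1&q^2-q&q^3-q^2\end{bmatrix}.
\]
\item The element $\eta$ sends $\phi_i$ to a multiple of $\phi_{5-i}$. Each eigenvalue of $U$ is a positive multiple of the value at $\varpi$ of one of $\sigma$, $\chi_1\sigma$, $\chi_2\sigma$, $\chi_1\chi_2\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $\Sigma$ sums a function over all planes, and $h_{ij}$ counts the planes in $C_j$ transversal to a given $E\in C_i$. Each line $\ell$ lies in $q+1$ Lagrangian planes. If $\ell\subset E$, none of them is transversal to $E$. Otherwise all are, except $\ell+(\ell^\perp\cap E)$. Applying this to the $q+1$ lines of $E_0$ gives the first three columns. The fourth follows because each row sums to $q^3$.

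(2) Choose a Weyl group element $s_i$ with $s_iE_0\in C_i$. Then $s_iw_0E_0$ is the complementary coordinate plane, which lies in $C_{5-i}$. Also $s_i\eta=a_is_iw_0$, where $a_i$ is a Weyl conjugate of $\diag(1,1,\varpi,\varpi)$. So $\eta$ sends $\phi_{5-i}$ to $c_i\phi_i$, where $c_i$ is the value at $a_i$ of the inducing character, including the modulus factor. This is a positive multiple of one of the four numbers listed. By (1), the matrix of $U$ is triangular, with diagonal entries $h_{i,5-i}\,c_{5-i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:P1}]
We apply \eqref{e:three} in each case.

\emph{Type I.} If $\phi$ is proportional to $\phi_i$, then $\phi'$ is proportional to $\phi_j$ with $j=5-i$. By orthogonality, $J_0(\phi)=(1+q^{-1})(1+q^{-1}h_{jj})-q^{j-2}$. For $j=1,2,3,4$ this is $1,q^{-1},1,q^{-1}$.

In the other cases $\Sigma=0$, and only $\langle H_2\phi',\phi'\rangle$ is needed.

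\emph{Types IIa, Vb, Vc, VIa.} The $P_1$-fixed vectors of $\chi1_{\GL(2)}\rtimes\sigma$ are the $P(\F_q)$-invariant functions, spanned by $\phi_1$, $\phi_2+\phi_3$ and $\phi_4$. Modulo these, $H_2\phi_2=q\phi_3+(q-1)\phi_4\equiv-q\phi_2$. So $H_2=-q$ on $V^{P_1}$, and $J_0=0$.

\emph{Type VIb.} For a line $\ell$, the sum of $\pi(g)\phi'$ over the planes $gE_0\supset\ell$ is fixed by the stabilizer of $\ell$, so it vanishes. Summing over $\ell\subset E_0$ gives $(q+1+H_1)\phi'=0$. Hence $H_2\phi'=q\phi'$, and $J_0=2(1+q^{-1})$.

\emph{Type IIIa.} Let $U\phi=u\phi$. By Lemma \ref{l:matrix}, $u$ is a positive multiple of $\sigma(\varpi)^{\pm1}$, so it is not real. In the identity
\[
 \langle H_2\phi',\phi'\rangle=u\,\langle\phi,\pi(\eta)\phi\rangle
\]
both inner products are real by self-adjointness. Hence both vanish, and $J_0=1+q^{-1}$. The hermitian form defined by $\pi(\eta)$ is not identically zero, so not every vector is an eigenvector of $U$. As $\dim V^{P_1}=2$, the eigenspaces are lines.

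It remains to compute
\[
 \cN=\frac{L(1,\pi,\Ad)}{\zeta(1)\zeta(4)L(1/2,\pi)L(1/2,\pi\otimes\chi_{K/F})}.
\]
For type I with spinor parameters $\alpha^{\pm1},\beta^{\pm1}$, the adjoint parameters are $\alpha^{\pm2},\beta^{\pm2},\alpha^{\pm1}\beta^{\pm1},1,1$. The first four cancel the two central values, and the rest give $\zeta(1)L(1,\pi,\Std)$. So $\cN=(1-q^{-4})L(1,\pi,\Std)$. For IIIa and VIb, the adjoint parameter is $\bigl((\sigma^2\oplus1\oplus\sigma^{-2})\otimes\mathrm{sp}_3\bigr)\oplus1$. Thus $L(1,\pi,\Ad)=L(2,\sigma^2)L(2,\sigma^{-2})\zeta(2)\zeta(1)$, while the two central values multiply to $L(2,\sigma^2)L(2,\sigma^{-2})$. So $\cN=\zeta(2)/\zeta(4)=1+q^{-2}$.
\end{proof}

\section{Global results}

\subsection{Newforms, oldforms and representations}\label{s:forms}

The adelization of $f\in S_k(\Gamma_0(N))$ is the function $\phi$ on $G(\Q)\bs G(\A)$ that is right invariant under $P_1$ at each $p\mid N$ and under $G(\Z_p)$ at the other primes, and satisfies
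\[
 \phi(g)=\lambda(g)^k\det(Ci+D)^{-k}f(g\cdot i1_2)\qquad\text{for }g=\mat ABCD\in G(\R),\ \lambda(g)>0.
\]
We normalize the Petersson norm by
\[
 \langle f,f\rangle=\frac1{[\Sp(4,\Z):\Gamma_0(N)]}\int_{\Gamma_0(N)\bs\mathbb H_2}|f(X+iY)|^2(\det Y)^{k-3}\prod_{i\le j}dx_{ij}\,dy_{ij}.
\]
By strong approximation, $|\phi|^2$ and $|f|^2(\det Y)^k$ have the same mean value. The Tamagawa number of $\mathrm{PGSp}(4)$ is 2, and the volume of $\Sp(4,\Z)\bs\mathbb H_2$ is $2\zeta_\Q(2)\zeta_\Q(4)$ by \cite{Si2}. Hence
\begin{equation}\label{e:pet}
 \langle f,f\rangle=\zeta_\Q(2)\zeta_\Q(4)\,\langle\phi,\phi\rangle .
\end{equation}

A form $g\in S_k(\Gamma_0(N_0))$ is a \emph{newform} if its adelization generates an irreducible representation $\pi$ and, for each $p\mid N_0$, the component $\pi_p$ is non-spherical and $g$ is an eigenform of $U(p)$. This is the notion used in \cite{DPSS}, with orthogonality to oldforms expressed locally as in \cite{Sch}. The form is \emph{CAP} if $\pi$ is nearly equivalent to a constituent of a representation induced from a proper parabolic subgroup. It is a \emph{weak Yoshida lift} if almost all factors of $L(s,\pi)$ are those of a product of two cuspidal $\GL(2)$ $L$-functions. For non-CAP forms this means that $S_\pi=4$.

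Let $g$ be a non-CAP newform of weight $k>2$. Then $\pi_\infty$ is the holomorphic discrete series of scalar weight $k$, and $\pi_p$ is tempered of type I for $p\nmid N_0$. At each place the conditions on $g$ single out a line in $\pi_v$; for type IIIa this is the last assertion of Theorem \ref{t:P1}. So the adelization of $g$ is a pure tensor. The form $\delta_{N_1,N_2,N_3,N_4}(g)$ is obtained by replacing its spherical component $\phi_1+\dots+\phi_4$ by $\phi_i$, for each $p\mid N_i$ and $1\le i\le4$.

\subsection{From Bessel periods to Fourier coefficients}

Put $h_K=|\Cl_K|$.

\begin{proposition}\label{p:period}
If $\phi$ is the adelization of $f\in S_k(\Gamma_0(N))$, then
\[
 B(\phi,\Lambda)=\frac2{h_K}\,e^{-2\pi\tr S}R(f,K,\Lambda).
\]
Moreover $C_T=w(K)/h_K$.
\end{proposition}

\begin{proof}
Write $t\in T(\A)$ as $\gamma Au$, with $\gamma\in\GL(2,\Q)$, $A\in\GL(2,\R)^+$ and $u\in\GL(2,\widehat\Z)$. The map $t\mapsto S_\gamma=\gamma^\top S\gamma/\det\gamma$ induces the correspondence between ideal classes and classes of forms. The invariance of $\phi$ and the Fourier expansion of $f$ give
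\begin{align*}
 \int\phi(n(X)t)\psi(-\tr SX)\,dX&=\int\phi(n(X)A)\psi(-\tr S_\gamma X)\,dX\\
 &=a(f,S_\gamma)\,e^{-2\pi\tr(A^\top S_\gamma A)/\det A}.
\end{align*}
Since $\gamma A=t_\infty$ lies in $T(\R)$, the exponential equals $e^{-2\pi\tr S}$. The group $\A^\times T(\Q)\bs T(\A)$ has Tamagawa volume 2, shared equally among the $h_K$ ideal classes. This proves the first formula. For the product measure, each class has volume $1/[\OF_K^\times:\{\pm1\}]=2/w(K)$, which gives $C_T$.
\end{proof}

\subsection{The archimedean integral}

The parameter of $\pi_\infty$ is the sum of the two-dimensional representations of the Weil group with $L$-factors $\Gamma_\C(s+k-\frac32)$ and $\Gamma_\C(s+\frac12)$, where $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. Also $\Lambda_\infty=1$. Hence
\begin{equation}\label{e:gamma}
 \begin{split}
 \frac{L(1/2,\pi_\infty\times\AI(1))}{L(1,\pi_\infty,\Ad)}
 &=\frac{\Gamma_\C(k-1)^2\,\Gamma_\C(1)^2}{\pi^{-2}\,\Gamma_\C(2k-2)\Gamma_\C(k)\Gamma_\C(k-1)\Gamma_\C(2)}\\
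 &=\frac{2^{2k}\pi^{2k+1}}{(2k-2)!}.
 \end{split}
\end{equation}
As $L(1,\chi_{d,\infty})=\zeta_\infty(2)$ and $\zeta_\infty(4)=\pi^{-2}$, we get $\cN_\infty=\pi(2\pi)^{-2k}(2k-2)!$.

\begin{proposition}\label{p:arch}
For $k>2$ we have $J(\phi_\infty)=2^{2k}|d|^{k-3/2}e^{-4\pi\tr S}$.
\end{proposition}

\begin{proof}
On $\Sp(4,\R)$, the matrix coefficient of the lowest weight vector is $\Phi_\infty(\mat ABCD)=4^k\det(A+D+i(C-B))^{-k}$; see \cite[Proposition A.1]{KL}. Every class in $\R^\times\bs T(\R)$ contains an element $t$ of determinant 1, and then
\[
 \Phi_\infty(n(X)t)=4^k\det(1+tt^\top-iX)^{-k}.
\]
This is integrable in $X$ for $k>2$. Indeed, after a linear substitution its absolute value is a constant times $\prod_j(1+x_j^2)^{-k/2}$ in terms of the eigenvalues $x_1,x_2$, and the Jacobian is a constant times $|x_1-x_2|$.

For $Y=[a,b,c]$, the measure dual to $dX$ is $dY=da\,db\,dc$. Siegel's integral \cite[Hilfssatz 37]{Si1} says that, for $\operatorname{Re}Z>0$,
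\[
 \int_{Y>0}(\det Y)^{k-3/2}e^{-2\pi\tr YZ}\,dY=\frac{2\sqrt\pi\,\Gamma(k)\Gamma(k-\frac12)}{(2\pi)^{2k}(\det Z)^k}=\frac{2^{3-2k}\,\cN_\infty}{(\det Z)^k},
\]
where the second equality is the duplication formula. Therefore
\[
 \cN_\infty\Phi_\infty(n(X)t)=2^{4k-3}\int_{Y>0}(\det Y)^{k-3/2}e^{-2\pi\tr(Y+t^\top Yt)}e^{2\pi i\tr YX}\,dY.
\]
Apply Fourier inversion at $Y=S$. Since $t^\top St=S$ and $\det S=|d|/4$, the result is $2^{4k-3}(|d|/4)^{k-3/2}e^{-4\pi\tr S}$ for every $t$. Finally, $\R^\times\bs T(\R)$ has volume 1.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply \eqref{e:ggp} to the adelization $\phi=\otimes\phi_v$ of $f$. Insert \eqref{e:pet}, Proposition \ref{p:period}, and the class number formula $L(1,\chi_d)=2h_K/(w(K)|d|^{1/2})$ for the completed $L$-function. This gives
\[
 \frac{|R(f,K,\Lambda)|^2}{\langle f,f\rangle}=\frac{w(K)^2|d|^{1/2}e^{4\pi\tr S}}{8S_\pi}\cdot\frac{L(1/2,\pi\times\AI(\Lambda^{-1}))}{L(1,\pi,\Ad)}\prod_vJ(\phi_v).
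\]
At every prime, $S$ is fundamental and $\Lambda_p$ is unramified. So $J(\phi_p)=1$ for $p\nmid N$ by Theorem \ref{t:sph}, and $J(\phi_p)=J_p$ for $p\mid N$ by Theorem \ref{t:P1}. Proposition \ref{p:arch} gives $J(\phi_\infty)$. Since $8S_\pi=2^s$, the first formula follows. The second follows from it by \eqref{e:gamma}.
\end{proof}

\end{document}
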